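# A short proof of the Tamir–Merhav bounds for bee identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamir and Merhav bounded, from both sides, the random coding exponent of the probability that at least $L$ codewords of a constant composition code are misidentified. We prove stronger bounds using only elementary type counting, the union bound and Cauchy–Schwarz. A short addition determines the exponent exactly. The same two lemmas also give the other four theorems of their paper.

## 1. Results

### The model

Fix a channel $W$ between finite alphabets $\mathcal X$ and $\mathcal Y$, a composition $P$, an integer $L\ge1$, and a continuous real function $g$ of distributions on $\mathcal X\times\mathcal Y$. The block length $n$ runs over the integers for which the type class $T\subseteq\mathcal X^n$ of $P$ is nonempty.

A code consists of words $x_1,\dots,x_M\in T$, where $M\to\infty$ and $\frac1n\log M\to R\ge0$. In the random code the words are independent and uniform on $T$.

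Each word is sent once through $W^n$, and each output is decoded separately, so shuffling the outputs has no effect. On output $y$, the decoder returns $j$ with probability proportional to $w(x_j,y)=e^{ng(\hat P_{x_jy})}$, where $\hat P$ denotes joint type. Given the code, the words fail independently, with probabilities

$$
p_m=\sum_y W^n(y|x_m)\frac{Z_m(y)}{1+Z_m(y)},\qquad Z_m(y)=\sum_{j\ne m}\frac{w(x_j,y)}{w(x_m,y)}. \tag{1}
$$

Let $N$ be the number of failures, and let $P_e=\Pr(N\ge L\mid\text{code})$.

For a law $V$ of a pair, write $I(V)$ for its mutual information. Maximizing over couplings $V$ of $P$ and $Q_Y$, define

$$
\alpha(Q_Y)=\max_{I(V)\le R}\{g(V)+R-I(V)\},\qquad \beta(Q_Y)=\max_V\{g(V)+[R-I(V)]_+\}.
$$

Let $\mathcal Q$ be the compact set of laws $Q$ of $(X,X',Y)$ such that $X$ and $X'$ have law $P$ and $W(Y|X)>0$ almost surely. For $Q\in\mathcal Q$, abbreviate

$$
D=D(Q_{Y|X}\|W|P),\quad I=I(X;X'),\quad G=g(Q_{XY}),\quad G'=g(Q_{X'Y}),
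$$

and evaluate $\alpha,\beta$ at $Q_Y$. Put

$$
\gamma(Q)=D+I(X';Y|X)+[\max\{G,\alpha\}-G']_+ .
$$

For a coupling $V$ of $P$ with itself, define

$$
\Gamma(V)=\min_{Q_{XX'}=V}\gamma(Q),\qquad \Lambda(V)=\min_{Q_{XX'}=V}\{D+I(X';Y|X)+\beta-G'\}.
$$

### What was known

Tandon, Tan and Varshney [2] introduced the problem and treated the binary symmetric channel with $L=1$. The best general result I know is the main theorem of Tamir and Merhav.

**Theorem TM** ([1, Theorem 1]). *For the random code,*

$$
E^{\rm ub}\le\lim_{n\to\infty}-\tfrac1n\log\mathbb E P_e\le E^{\rm lb},
$$

*where, with $I=I(V)$,*

$$
\begin{aligned}
E^{\rm ub}&=\min_V\big[L\Gamma(V)-L[2R-I]_++[I-2R]_+\big]_+,\\
E^{\rm lb}&=\min_V L\max\{[I-R]_+,\ \Lambda(V)+I-2R\}.
\end{aligned}
$$

The only proof I know is the one in Appendices A–C of [1]. It bounds the lower and upper limits, without showing that they agree.

Its upper bound on $\mathbb EP_e$ uses an optimized Chernoff bound, a double-exponential estimate for the decoder's partition function from [3], and moment and tail theorems for pair enumerators from [4]. Its lower bound quantizes the $p_m$ and analyzes their large deviations. That analysis needs a mixed-moment proposition, whose proof is omitted as being similar to one in [4].

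### What is new

Write $f\lesssim h$ if $f\le e^{o(n)}h$, uniformly over words, codes and types. Write $f\doteq h$ if both $f\lesssim h$ and $h\lesssim f$. Define

$$
A_s=\min_V\{s\Gamma(V)+I(V)-2R\}\quad(s=1,2),\qquad A_*=\min\{A_1,\ A_2/2\}.
$$

Since $\Gamma\ge0$, we have $A_2\ge A_1$.

**Theorem 1.** *For $L=1$, $\ \mathbb EP_e\doteq e^{-n[A_1]_+}$. For $L\ge2$,*

$$
e^{-nL[A_1]_+}\lesssim\mathbb EP_e\lesssim e^{-nL[A_*]_+}.
$$

**This implies both bounds of Theorem TM.** Put $t=I-2R$. The expression inside the outer bracket of $E^{\rm ub}$ equals $L\Gamma+\min\{t,Lt\}$, which is at most $L\Gamma+ct$ for every $c\in[1,L]$. Taking $c=L$ gives $E^{\rm ub}\le L[A_1]_+$. For $L\ge2$, taking $c=L/2$ gives $E^{\rm ub}\le L[A_2/2]_+$. On the other side, $\beta\ge\max\{\alpha,G,G'\}$ gives $\Gamma\le\Lambda$, so $L[A_1]_+\le E^{\rm lb}$.

Theorem 1 is proved in Section 3, with none of the machinery listed above. There are three ideas.

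1. We use $\alpha$ as a threshold for the transmitted word's own score. This gives a bound valid for every code, so no concentration estimate is needed.
2. We assign one competitor to each failed word. The resulting graph consists of trees, which average out exactly, and cycles, which Cauchy–Schwarz controls.
3. The calculation for $L=2$ supplies the second moment needed for the lower bound at $L=1$. Splitting the code into $L$ parts then handles every $L$.

When $A_1>0$, Theorem 1 shows that the exponent grows linearly in $L$. Tamir and Merhav expected unbounded growth, but their $E^{\rm ub}$ stays bounded.

Sections 4 and 5 are supplements. Section 4 shows that the limit exists and computes it. Section 5 proves Theorems 2–5 of [1].

## 2. Preliminaries

We use the following standard facts [5, Chapter 2]. There are polynomially many types. If $\mathbf Y\sim W^n(\cdot|x)$, the word $\mathbf X$ is uniform on $T$, and the words $x,x'\in T$ and $z$ are fixed, then

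$$
\Pr(\hat P_{x\mathbf Y}=Q_{XY})\doteq e^{-nD},\qquad \Pr(\hat P_{xx'\mathbf Y}=Q)\doteq e^{-n(D+I(X';Y|X))}, \tag{2}
$$

$$
\Pr(\hat P_{\mathbf Xz}=V)\doteq e^{-nI(V)}, \tag{3}
$$

for all $n$-types with the appropriate marginals.

*The function $\gamma$ is continuous on $\mathcal Q$.* Only $\alpha$ needs comment. Suppose $Q_Y$ and $Q_Y'$ are at total variation distance $\eta$. Take a maximizer for $\alpha(Q_Y)$. Pass its second coordinate through a channel that turns $Q_Y$ into $Q'_Y$ and changes the letter with probability $\eta$. Mutual information does not increase, and $g$ changes by at most its modulus of continuity at $\eta$. The same holds with $Q_Y$ and $Q_Y'$ exchanged.

*Every $Q\in\mathcal Q$ is a limit of $n$-types in $\mathcal Q$.* Round the entries of $nQ$ down. Fill the $O(1)$ remaining positions so that both input words have composition $P$, using any output letters of positive probability.

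## 3. Proof of Theorem 1

### 3.1 Two lemmas

Define

$$
F(t)=\min_{I(V)\le t}\{\Gamma(V)+I(V)-2R\},\qquad b=e^{-n(F(R)+R)},\qquad a(x,x')=e^{-n\Gamma(\hat P_{xx'})}.
$$

**Lemma 1.** *For every code in $T$ and every $m$,*

$$
p_m\lesssim b+\sum_{j\ne m}a(x_m,x_j).
$$

Splitting at a threshold before taking a union bound is a classical device of Feinstein, Shannon and Fano. The point here is that the threshold $\alpha$ produces exactly $\Gamma$.

*Proof.* Call an output $y$ *weak* if $g(\hat P_{x_my})<\alpha(\hat P_y)$. If $y$ is not weak, use

$$
\frac{Z_m(y)}{1+Z_m(y)}\le\sum_{j\ne m}\min\Big\{1,\frac{w(x_j,y)}{w(x_m,y)}\Big\}.
$$

The $j$th term equals $e^{-n[\max\{G,\alpha\}-G']_+}$, evaluated at $\hat P_{x_mx_jy}$. By (2), its contribution to (1) is $\lesssim a(x_m,x_j)$.

A possible weak type $Q_{XY}$ occurs with probability $\doteq e^{-nD}$. Extend it to $Q\in\mathcal Q$ by letting $Q_{X'Y}$ attain $\alpha(Q_Y)$ and making $X,X'$ conditionally independent given $Y$. Then

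$$
I+I(X';Y|X)=I(X';Y)\le R,\qquad \max\{G,\alpha\}-G'=R-I(X';Y).
$$

Hence $I\le R$ and $D=\gamma(Q)+I-R\ge F(R)+R$. So the weak outputs have total probability $\lesssim b$. ∎

The next inequality is standard. Cullina, Mittal and Kiyavash [6] use a version of it for database alignment.

**Lemma 2.** *Let $\mathbf X_1,\dots,\mathbf X_k$ be i.i.d. on a finite set, with $k\ge2$ and $\mathbf X_{k+1}=\mathbf X_1$. For a real function $h$ of two variables, put $\|h\|^2=\mathbb E\,h(\mathbf X_1,\mathbf X_2)^2$. Then*

$$
\mathbb E\prod_{i=1}^k h(\mathbf X_i,\mathbf X_{i+1})\le\|h\|^k .
$$

*Proof.* Let $\nu$ be the common law and $H(x,x')=\sqrt{\nu(x)\nu(x')}\,h(x,x')$. The left side is $\operatorname{tr}H^k$. By Cauchy–Schwarz and submultiplicativity of the Frobenius norm,

$$
\operatorname{tr}H^k\le\|H\|_F\|H^{k-1}\|_F\le\|H\|_F^k=\|h\|^k.\qquad ∎
$$

### 3.2 The upper bound

Let $\mathbf X_1,\dots,\mathbf X_M$ be the random code. By symmetry under permutations of the coordinates, $\bar a=\mathbb E\,a(\mathbf X_1,x')$ does not depend on $x'\in T$. By (3) and $F(R)\ge A_1$,

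$$
M^2\bar a\lesssim e^{-nA_1},\qquad Mb\lesssim e^{-nA_1},\qquad M\|a\|\lesssim e^{-nA_2/2}. \tag{4}
$$

Put $a_{mm}=b$, and $a_{mj}=a(\mathbf X_m,\mathbf X_j)$ for $j\ne m$. Let $\mu_L=\mathbb E\binom NL$. The union bound and Lemma 1 give

$$
\mathbb EP_e\le\mu_L=\sum_{|S|=L}\mathbb E\prod_{m\in S}p_m\lesssim\sum_{|S|=L}\ \sum_{\varphi:S\to[M]}\mathbb E\prod_{m\in S}a_{m\varphi(m)}. \tag{5}
$$

Fix $S$ and $\varphi$. If $m\in S\setminus\varphi(S)$, then $\mathbf X_m$ occurs only in the factor $a(\mathbf X_m,\mathbf X_{\varphi(m)})$. Averaging over $\mathbf X_m$ replaces that factor by $\bar a$. Delete $m$ from $S$ and repeat.

We end with a possibly empty set $K$ satisfying $K\subseteq\varphi(K)$, so $\varphi$ permutes $K$. Its cycles involve disjoint sets of words and are therefore independent. A fixed point contributes $b$, and Lemma 2 bounds every longer cycle. With $k=|K|$, the term is thus at most

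$$
\bar a^{\,L-k}\max\{b,\|a\|\}^k .
$$

There are $\binom Mk k!\le M^k$ choices for $K$ and its permutation. There are at most $M^{2(L-k)}$ choices for the deleted pairs $(m,\varphi(m))$. Summing over $0\le k\le L$ and using (4),

$$
\mu_L\lesssim\max\{M^2\bar a,\ Mb,\ M\|a\|\}^L\lesssim e^{-nLA_*}. \tag{6}
$$

For $L=1$, (5) gives directly

$$
\mu_1\lesssim Mb+M^2\bar a\lesssim e^{-nA_1}. \tag{7}
$$

Together with $P_e\le1$, these are the upper bounds of Theorem 1.

### 3.3 The lower bound

**Step 1: $\mathbb EN\gtrsim e^{-nA_1}$.** This is a form of the tightness of the ordinary random coding exponent [3]. Here is a direct proof.

Fix an $n$-type $Q\in\mathcal Q$. The first word and its output have joint type $Q_{XY}$ with probability $\doteq e^{-nD}$. Condition on any such pair $(x,y)$.

The number $J$ of other words having joint type $Q_{X'Y}$ with $y$ is binomial, with mean $\doteq e^{n(R-I(X';Y))}$. We have $Z_1(y)\ge U:=e^{-n[G-G']_+}J$. Put $u=\mathbb EU$. Then $\mathbb EU^2\le u+u^2$, so Cauchy–Schwarz gives

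$$
\mathbb E\frac U{1+U}\ge\frac{u^2}{\mathbb E[U(1+U)]}\ge\frac u{2+u}\ge\frac13\min\{1,u\}.
$$

Set $\delta=I(X';Y)-R+[\max\{G,\alpha\}-G']_+$, so that $u\gtrsim e^{-n\delta}$. Also $\delta\ge0$, because $I(X';Y)\le R$ implies $\alpha-G'\ge R-I(X';Y)$. Hence $\min\{1,u\}\gtrsim e^{-n\delta}$. Since $I(X';Y)\le I+I(X';Y|X)$,

$$
\mathbb EN=M\,\mathbb Ep_1\gtrsim e^{-n(D+\delta-R)}\ge e^{-n(\gamma(Q)+I-2R)}.
$$

Now let $Q$ tend to a minimizer of $\gamma+I$.

**Step 2: one failure.** By (6), (7) and $A_2\ge A_1$,

$$
\mathbb EN^2=\mu_1+2\mu_2\lesssim e^{-nA_1}+e^{-2nA_1}.
$$

Cauchy–Schwarz and Step 1 give

$$
\Pr(N\ge1)\ge\frac{(\mathbb EN)^2}{\mathbb EN^2}\gtrsim e^{-n[A_1]_+}.
$$

**Step 3: $L$ failures.** Fix disjoint index sets $S_1,\dots,S_L$ of size $\lfloor M/L\rfloor$. They define independent random subcodes, each of rate $R$. Let $\tilde p_m$ be the failure probability of word $m$ within its own subcode. Removing competitors decreases $Z_m$, so $p_m\ge\tilde p_m$ by (1).

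A failure in every $S_i$ implies $N\ge L$. Therefore

$$
P_e\ge\prod_{i=1}^L\Big(1-\prod_{m\in S_i}(1-\tilde p_m)\Big).
$$

The $L$ factors are independent, and by Step 2 each has mean $\gtrsim e^{-n[A_1]_+}$. This completes the proof of Theorem 1. ∎

## 4. The exact exponent

Put $C_1=A_1$. For $k\ge2$, let

$$
C_k=\min_V\Big\{D(V\|P^{\otimes k})+\sum_{i=1}^k\Gamma(V_{X_iX_{i+1}})-kR\Big\}.
$$

Here $V$ ranges over laws of $(X_1,\dots,X_k)$ with all marginals $P$, and $X_{k+1}=X_1$. Minimizing over partitions of $L$ into positive integers, define

$$
E_L=\min_{k_1+\dots+k_r=L}(C_{k_1}+\dots+C_{k_r}).
$$

**Theorem 2.** $\displaystyle\lim_{n\to\infty}-\tfrac1n\log\mathbb EP_e=[E_L]_+$.

*Proof.* We first show that $\mu_L\doteq e^{-nE_L}$. By repeated use of (3), $k$ random words have a given feasible joint type $V$ with probability $\doteq e^{-nD(V\|P^{\otimes k})}$. Hence, for $k\ge2$,

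$$
M^k\,\mathbb E\prod_{i=1}^k a(\mathbf X_i,\mathbf X_{i+1})\lesssim e^{-nC_k},
$$

with indices taken cyclically. Use this in place of Lemma 2 in Section 3.2. By (4), each deleted index and each fixed point contributes $\lesssim e^{-nC_1}$, including its counting factor. Thus $\mu_L\lesssim e^{-nE_L}$.

For the reverse bound, write $\mu_L=\binom ML\mathbb E\prod_{m\le L}p_m$. Given a partition of $L$, take $r$ disjoint subcodes of size $\lfloor M/r\rfloor$, the $i$th containing $k_i$ of the first $L$ words. By monotonicity and independence, as in Step 3, it suffices to prove $\mu_k\gtrsim e^{-nC_k}$ for every fixed $k$.

The case $k=1$ is Step 1. For $k\ge2$, choose a law of $(X_1,\dots,X_k,Y_1,\dots,Y_k)$ whose input marginal $V$ attains $C_k$ and whose triples $(X_i,X_{i+1},Y_i)$ attain $\Gamma(V_{X_iX_{i+1}})$. Round it to an $n$-type as in Section 2. The first $k$ words have the rounded input type with probability $\doteq e^{-nD(V\|P^{\otimes k})}$. On that event, (1), (2) and continuity give

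$$
p_i\ge\frac12\sum_yW^n(y|x_i)\min\Big\{1,\frac{w(x_{i+1},y)}{w(x_i,y)}\Big\}\gtrsim e^{-n\Gamma(V_{X_iX_{i+1}})}.
$$

Multiplying these bounds proves $\mu_k\gtrsim e^{-nC_k}$.

It remains to pass from $\mu_L$ to $\mathbb EP_e$. If $A_1\le0$, then $E_L\le LA_1\le0$, and Theorem 1 gives exponent $0$.

If $A_1>0$, then $A_*>0$, so we can fix an integer $\ell>L$ with $\ell A_*>E_L$. We have

$$
\binom NL\le\binom \ell L\Big(\mathbf 1\{N\ge L\}+\binom N\ell\Big).
$$

This is clear for $N\le\ell$. For $N>\ell$ it holds because every $L$-subset lies in an $\ell$-subset. Taking expectations,

$$
\binom\ell L^{-1}\mu_L-\mu_\ell\le\mathbb EP_e\le\mu_L .
$$

By (6), $\mu_\ell$ is exponentially smaller than $\mu_L$. So $\mathbb EP_e\doteq e^{-nE_L}$, which also forces $E_L\ge0$. ∎

For binary inputs, every coupling of $P$ with itself is symmetric, so $C_2=A_2$. For even $L$, Theorems 1 and 2 then show that the exponent is exactly $L[A_*]_+$.

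## 5. The other four theorems of Tamir and Merhav

As in the arguments of [1], lower bounds on exponents in this section are bounds on lower limits.

### Typical and expurgated codes

**Theorem 3** ([1, Theorems 2 and 3]). *The random code satisfies*

$$
\liminf_{n\to\infty}-\tfrac1n\mathbb E\log P_e\ge L[F(2R)]_+ .
$$

*Some sequence of codes of composition $P$ and rate $R$ satisfies*

$$
\liminf_{n\to\infty}-\tfrac1n\log P_e\ge L[F(R)]_+ .
$$

*Proof.* We combine Lemma 1 with the usual packing argument. Fix $t>R$, and call a pair $m\ne j$ *close* if $I(\hat P_{x_mx_j})>t$. Let $\Sigma$ be the sum of $a(x_m,x_j)$ over the ordered pairs $m\neq j$ that are not close. By (3), the expected number of close pairs is $\lesssim e^{n(2R-t)}$, and $\mathbb E\Sigma\lesssim e^{-nF(t)}$.

By Markov's inequality, $\Sigma\le n\,\mathbb E\Sigma$ with probability at least $1-1/n$. On this event, Lemma 1 and $F(t)\le F(R)$ show that every subcode without close pairs has

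$$
P_e\le\min\Big\{1,\sum_mp_m\Big\}^L\lesssim e^{-nL[F(t)]_+}.
$$

For the first claim, take $t=2R+\varepsilon$. With probability tending to one there are no close pairs. On the exceptional events use $\log P_e\le0$.

For the second claim, take $t=R+\varepsilon$ and draw $2M$ words. With probability tending to one there are at most $M$ close pairs. Delete a word from each, and keep $M$ of the remaining words.

Finally, $F$ is right-continuous, because $\gamma$ and $I$ are continuous on the compact set $\mathcal Q$. Let $\varepsilon\downarrow0$, using the best code of each length for the second claim. ∎

Deleting words is harmless here because Lemma 1 holds for every code. A lower bound on the partition function need not survive deletion, which is the difficulty addressed in [7].

### Joint decoding

Now draw all letters of all words independently from an arbitrary law $P$. Let $P_e^{\rm opt}$ be the error probability of maximum likelihood decoding of a uniformly random permutation of the words. Put

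$$
B(x,x')=\sum_y\sqrt{W(y|x)W(y|x')},\qquad \Xi(\sigma)=\sum_{x,x'}P(x)P(x')B(x,x')^{2/\sigma}.
$$

**Theorem 4.** *For every $W$, $P$ and $\sigma\ge1$,*

$$
\mathbb E\big[(P_e^{\rm opt})^{1/\sigma}\big]\le4M^2\,\Xi(\sigma)^n .
$$

For $\sigma=1$ this is the achievability argument of [6]. The power $1/\sigma$ is Gallager's expurgation device, also used in [1].

*Proof.* Extend $B$ multiplicatively to words. The union and Bhattacharyya bounds, with subadditivity of $z\mapsto z^{1/\sigma}$, give

$$
(P_e^{\rm opt})^{1/\sigma}\le\sum_{\pi\ne\mathrm{id}}\prod_mB(x_m,x_{\pi(m)})^{1/\sigma}.
$$

Fixed points contribute $1$. By Lemma 2, a permutation moving exactly $k$ indices contributes at most $\Xi(\sigma)^{nk/2}$ in expectation. There are at most $M^k$ such permutations. With $\tau=M\,\Xi(\sigma)^{n/2}$, the expectation is therefore at most

$$
\min\Big\{1,\sum_{k\ge2}\tau^k\Big\}\le4\tau^2,
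$$

as one sees by treating $\tau\le\frac12$ and $\tau>\frac12$ separately. ∎

Thus the random coding exponent is at least $[-\log\Xi(1)-2R]_+$, and the best codes have exponent at least

$$
\sup_{\sigma\ge1}\sigma\,\big(-\log\Xi(\sigma)-2R\big).
$$

This implies Theorems 4 and 5 of [1]. Those theorems assume a symmetric channel and uniform $P$, and they replace $-\log\Xi(\sigma)-2R$ by its minimum with a second term.

## References

[1] R. Tamir and N. Merhav, "Error exponents in the bee identification problem," *IEEE Trans. Inf. Theory* 67 (2021). Numbering follows arXiv:2011.09799.

[2] A. Tandon, V. Y. F. Tan and L. R. Varshney, "The bee-identification problem: bounds on the error exponent," *IEEE Trans. Commun.* 67 (2019), 7405–7416. arXiv:1905.07868.

[3] N. Merhav, "The generalized stochastic likelihood decoder: random coding and expurgated bounds," *IEEE Trans. Inf. Theory* 63 (2017). arXiv:1512.01780.

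[4] R. Tamir, N. Merhav, N. Weinberger and A. Guillén i Fàbregas, "Large deviations behavior of the logarithmic error probability of random codes," *IEEE Trans. Inf. Theory* 66 (2020). arXiv:1912.09657.

[5] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[6] D. Cullina, P. Mittal and N. Kiyavash, "Fundamental limits of database alignment," *Proc. IEEE ISIT*, 2018. arXiv:1805.03829.

[7] N. Merhav, "Correction to 'The generalized stochastic likelihood decoder: random coding and expurgated bounds'," arXiv:1707.03987, 2017.
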